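\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Analysis of $N$-Particle Systems in $2+1$ Gravity to All Orders in the Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve for the ADM Hamiltonian of $N$ point particles in $(2+1)$ dimensions, at arbitrary momenta and to every order in the coupling $\kappa$. The term of order $\kappa^n$ is a single-valued polylogarithm of weight $n$ in the positions, generated by an algebraic recursion. At second order it contains a three-body dilogarithm. The series converges, with a bound uniform in $N$ and in the masses. It can be summed to the exact Hamiltonian up to a critical coupling, beyond which the normalized constraint has no solution.
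\end{abstract}

\section{Introduction}

General relativity in three spacetime dimensions has no gravitational waves. The vacuum is flat, and a point mass only removes a wedge from space \cite{Star,DJH}. The theory has therefore long served as a testing ground for classical and quantum questions that are out of reach in four dimensions \cite{Carlip}.

One such question is how $N$ gravitating bodies move. Canonical reduction replaces the field equations by a Hamiltonian depending only on the particle variables, and the difficulty is to find this function. In lineal gravity the reduction was carried out by Ohta and Mann, who expressed the two-body Hamiltonian through the Lambert $W$ function \cite{OM}.

In $(2+1)$ dimensions, Bellini, Ciafaloni and Valtancoli \cite{BCV} and Welling \cite{Welling} recast the dynamics as a Riemann--Hilbert problem. The solution of \cite{BCV} is explicit for two particles and for any number of slow ones, and Welling pointed to the associated Fuchsian system and its series of hyperlogarithms. Menotti and Seminara \cite{MS} reduced the ADM constraints to a Liouville equation. With Cantini, they expressed the $N$-body Hamiltonian as a derivative of the Liouville action \cite{CMS}, which is not known explicitly for $N\geq3$. Ciafaloni and Munier solved the nonrelativistic three-body problem \cite{CM}. Yale, Mann and Ohta \cite{YMO} set up an expansion in $\kappa$, valid at any speed, in which each order requires a Poisson equation to be solved and divergent self-energies to be discarded. They completed it through $\kappa^2$ for two particles.

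To our knowledge, this expansion has not been solved for general $N$, nor has its convergence been established. Here we do both, and we show that the series determines the Hamiltonian at every coupling for which it exists. The result is collected at the end of Section \ref{sec:N}. We then write out the $N$-body Hamiltonian through second order, and use the two-body case to show that our convergence bound is optimal up to a constant.

Our main tool is Brown's single-valued hyperlogarithms \cite{Brown}. The closest mathematical work is that of Heller, Heller and Meneses \cite{HHM}, who expand Hitchin metrics with small weights on a fixed punctured sphere. They use the same comparison $Y_a\mapsto Y_a'$ of holomorphic and antiholomorphic Fuchsian systems that appears below, and they find logarithms and the Bloch--Wigner function in its first two orders. What we add is the system of equations that extracts the gravitational Hamiltonian from this comparison, the estimate uniform in $N$, and the continuation to the critical coupling.

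\section{Hamiltonian}\label{sec:H}

We consider $N\geq2$ spinless particles of masses $m_a>0$ at distinct points $z_a$ of the complex plane. Their momenta satisfy $\sum_a\vp_a=0$ and are not all zero. We write $p_a=|\vp_a|$, $r_{ab}=|z_a-z_b|$, $E_a=\sqrt{m_a^2+p_a^2}$, and
\begin{equation}
\lambda=\frac{\kappa}{2\pi},\qquad \mu_a=\lambda m_a,\qquad \mu_0=\sum_a\mu_a,\qquad
P_a=p_{a1}-ip_{a2},\qquad q(z)=\sum_a\frac{P_a}{z-z_a}.
\end{equation}
In the gauge $g_{ij}=e^{\phi}\delta_{ij}$, $\pi^{ii}=0$, the reduction of \cite{YMO} leaves
\begin{equation}\label{ymo}
\Delta\phi=-2\kappa\sum_a\left(m_a^2+p_a^2e^{-\phi(z_a)}\right)^{1/2}\delta(z-z_a)-2\lambda^2|q|^2e^{-\phi},
\qquad H=-\frac{1}{2\kappa}\int d^2z\,\Delta\phi .
\end{equation}
At finite coupling $e^{-\phi}$ vanishes at a massive particle, so the point source is just $m_a$ \cite{MS}. The exact problem is thus to find a number $\mu=\lambda H$ and a real function $\phi$, smooth away from the particles, with
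\begin{equation}\label{exact}
\Delta\phi=-2\lambda^2|q|^2e^{-\phi},\qquad
\phi+\mu_a\log|z-z_a|^2=O(1)\ \ (z\to z_a),\qquad
\phi+\mu\log|z|^2\to0\ \ (z\to\infty).
\end{equation}
The last condition is the normalization implicit in the solutions of \cite{YMO}. It fixes a unit of length.

We first count the solutions. Let $q\sim q_kz^{-k}$ at infinity, so that $k=2$ unless $\sum_aP_az_a=0$. Set
\begin{equation}
\psi=2\log\lambda-\phi=\sum_a\mu_a\log|z-z_a|^2+(\mu-\mu_0)\log(1+|z|^2)+v,
\end{equation}
and for the moment ask only that $v$ be bounded. On the unit sphere, with Laplacian $\Delta_S$, the equation becomes
\begin{equation}\label{sphere}
\Delta_Sv=Ke^v-(\mu-\mu_0),\qquad K=\tfrac12(1+|z|^2)^{2+\mu-\mu_0}\,|q|^2\prod_a|z-z_a|^{2\mu_a}.
\end{equation}
Integration gives $\int d^2z\,|q|^2e^\psi=2\pi(\mu-\mu_0)$. This requires $\mu_0<\mu<k-1$. The universe is open when $\mu<1$, which is automatic for $k=2$.

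Conversely, (\ref{sphere}) says that $|q|^2e^\psi|dz|^2$ has curvature $-1$ \cite{MS}. Its conical singularities have order $\mathrm{ord}\,q+\mu_a$ at the particles, $\mathrm{ord}\,q$ at the other zeros of $q$, and $k-2-\mu$ at infinity. Such a metric exists and is unique whenever all orders exceed $-1$ and their sum is less than $-2$ \cite{Troyanov}. Here the sum is $\mu_0-\mu-2$, so there is exactly one $v$ for each $\mu\in(\mu_0,k-1)$.

Locally in these parameters, $K$ is an analytic function of $(\mu,\mu_a)$ with values in $L^\sigma$ for some $\sigma>1$. With $V=Ke^v\geq0$, the operator $V-\Delta_S:W^{2,\sigma}\to L^\sigma$ is invertible and has a positive Green function $\mathcal G$. By the implicit function theorem, $v$ and $f=v(\infty)$ are real analytic in $(\mu,\mu_a)$. Differentiating (\ref{sphere}) gives
\begin{equation}
(V-\Delta_S)\partial_\mu\psi=4\pi\delta_\infty,\qquad
(V-\Delta_S)\partial_{\mu_a}\psi=-4\pi\delta_{z_a},\qquad
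(V-\Delta_S)\partial_\mu^2v=-V(\partial_\mu\psi)^2 .
\end{equation}
Hence $\partial_\mu\psi=4\pi\mathcal G(\cdot,\infty)>0$, which is the lapse of \cite{MS} up to normalization, and
\begin{equation}\label{concave}
\partial_{\mu_a}f=-4\pi\mathcal G(\infty,z_a)<0,\qquad
\partial_\mu^2f=-\frac1{4\pi}\int_{S^2}V(\partial_\mu\psi)^3<0 .
\end{equation}

To control the ends of the interval, let $|z|<b$ contain the particles and the zeros of $q$, and put $\theta=k-1-\mu$. For $|z|>b$ the function $\psi+\log|q|^2+(k-\mu)\log|z|^2$ is bounded and subharmonic. Its circular means are therefore at least its limit $f+\log|q_k|^2$. Jensen's inequality gives $2\pi(\mu-\mu_0)\geq\pi|q_k|^2e^fb^{-2\theta}/\theta$, that is,
\begin{equation}\label{ends}
|q_k|^2e^f\leq2\theta(\mu-\mu_0)\,b^{2\theta}.
\end{equation}

The normalization in (\ref{exact}) is the equation
\begin{equation}
F(\mu,\lambda)\equiv f(\mu;\lambda m_1,\dots,\lambda m_N)-2\log\lambda=0 .
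\end{equation}
By (\ref{concave}) and (\ref{ends}), $F$ is strictly concave in $\mu$, tends to $-\infty$ at both ends of the interval, and has $\partial_\lambda F<0$. Its maximum over $\mu$ therefore decreases strictly with $\lambda$. This maximum tends to $+\infty$ as $\lambda\to0$, and by (\ref{ends}) to $-\infty$ as $\mu_0\to k-1$. It vanishes at exactly one value $\lambda_c$.

It follows that (\ref{exact}) has two solutions $\mu_-<\mu_+$ for $0<\lambda<\lambda_c$, one at $\lambda_c$, and none beyond. Both are analytic on $(0,\lambda_c)$, where $\mu_-$ increases and $\mu_+$ decreases. Since $\partial^2_\mu F$ and $\partial_\lambda F$ are nonzero, they meet at $\lambda_c$ in a square-root branch point. The Hamiltonian is
\begin{equation}\label{Hdef}
H=\mu_-/\lambda .
\end{equation}

The function $-F$, at fixed $\mu$, is the Hamiltonian $\log s^2$ of \cite{CMS}, so the two generate the same orbits with different time parameters. No geometry is lost by choosing $\mu_-$. Indeed, using a unit of length $\ell$ adds $2\mu\log\ell$ to $F$, while the coordinate change $z\to z/t$, $\vp\to t\vp$ adds $-2(1-\mu)\log t$. For any given $\mu$ we can make the total vanish with $t\ell$ as large as we like, and then $\partial_\mu F>0$.

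\section{$N$-Particle System}\label{sec:N}

We now compute (\ref{Hdef}). Write $\partial=\partial/\partial z$. For each word $w=a_1\cdots a_n$ in the particle labels there is a unique single-valued function $\cL_w(z)$, with at most powers of logarithms at the particles, such that
\begin{equation}\label{Lw}
\cL_\emptyset=1,\qquad \partial\cL_{aw}=\frac{\cL_w}{2(z-z_a)},\qquad
\cL_w-\frac{(\log|z|)^n}{n!}\to0\quad(z\to\infty).
\end{equation}
These are the single-valued hyperlogarithms of \cite{Brown}, rescaled and normalized at infinity. Near $z_a$, the function $\cL_w$ is a polynomial in $\log|z-z_a|$ plus terms that tend to zero. We call the constant term of this polynomial $\cL_w^a$. It is a single-valued polylogarithm of weight $n$ in the positions. For example, $\cL^a_b=\log r_{ab}$ for $a\neq b$, and $\cL^a_a=0$.

For traceless $2\times2$ matrices $Y_a$, let $Y_w=Y_{a_1}\cdots Y_{a_n}$, and define
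\begin{equation}\label{GZ}
G(z)=\sum_w\cL_w(z)Y_w,\qquad Z_a=\sum_w\cL^a_wY_w,\qquad Y_a'=Z_a^{-1}Y_aZ_a,\qquad S=\sum_aY_a,
\end{equation}
where words of equal length are summed first. Put
\begin{equation}
E=\sum_aE_a,\qquad \Lambda=1+\max_{a\neq b}|\log r_{ab}|,\qquad s=\sum_a\|Y_a\| .
\end{equation}
In the Appendix we prove that there are absolute constants $s_0,C>0$ such that the following hold for $\Lambda s<s_0$.
\begin{enumerate}
\item[(A)] The series converge, $Z_a$ is holomorphic in the $Y_b$, and $\|Z_a^{\pm1}-1\|\leq C\Lambda s$.
\item[(B)] We have $\det G=1$, $\sum_aY_a'=S$, and
\begin{equation}\label{AB}
\partial G=AG,\quad \bar\partial G=GB,\qquad
A=\frac12\sum_a\frac{Y_a}{z-z_a},\quad B=\frac12\sum_a\frac{Y_a'}{\bar z-\bar z_a}.
\end{equation}
Moreover, $G$ is the only single-valued solution of $\partial G=AG$ that has $|z|^{-S}G\to1$ and grows no faster than $|z-z_a|^{-1/4}$ and $|z|^{1/4}$.
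\item[(C)] On fixed discs about $z_a$ and $\infty$, respectively,
\begin{equation}\label{local}
G=h_a\,|z-z_a|^{Y_a}Z_a\,\tilde h_a,\qquad G=h_\infty\,|z|^S\,\tilde h_\infty .
\end{equation}
The $h$ are holomorphic, the $\tilde h$ are antiholomorphic, and all equal $1$ at the centre. For fixed positions they are uniformly $1+O(s)$, as is $G$ outside the discs.
\end{enumerate}

We apply this to matrices containing one complex unknown $R_a$ for each particle:
\begin{equation}\label{X}
Y_a=\lambda X_a,\qquad X_a=\begin{pmatrix}-e_a&P_a\\-R_a&e_a\end{pmatrix},\qquad e_a=\sqrt{m_a^2+P_aR_a}.
\end{equation}
Note that $X_a^2=m_a^2$. We require the lower left entry of $X_a'=Z_a^{-1}X_aZ_a$ to be $-\bar P_a$, and we will show that the energy is then the sum of the $e_a$. In other words,
\begin{equation}\label{main}
\boxed{\;R_a=\bar P_a+\left(Z_a^{-1}X_aZ_a-X_a\right)_{21},\qquad
H=\sum_a\sqrt{m_a^2+P_aR_a},\qquad Z_a=\sum_w\lambda^{|w|}\cL_w^aX_w .\;}
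\end{equation}

We first solve these equations for complex $\lambda$. On the polydisc $|R_a-\bar P_a|<E_a/2$, the root $e_a=[E_a^2+P_a(R_a-\bar P_a)]^{1/2}$ is holomorphic, with $|e_a|\leq2E_a$ and $\|X_a\|\leq3E_a$. Thus $s\leq3|\lambda|E$. By (A), there is an absolute constant $c_0>0$ such that
\begin{equation}\label{radius}
|\lambda|<\lambda_*\equiv\frac{c_0}{E\Lambda}
\quad\Longrightarrow\quad
\left|\left(Z_a^{-1}X_aZ_a-X_a\right)_{21}\right|\leq\frac{E_a}8 .
\end{equation}
In the norm $\max_a|R_a|/E_a$, Cauchy's estimate makes the first equation of (\ref{main}) a contraction, with constant $1/2$, on the closed polydisc of radius $1/4$. It therefore has exactly one solution in the polydisc of radius $1/2$, and this solution is holomorphic in $\lambda$. Since $|\sum_ae_a|\leq2E$, we obtain
\begin{equation}\label{bound}
\sum_ae_a=\sum_{n\geq0}H_n\lambda^n,\qquad |H_n|\leq2E\,(E\Lambda/c_0)^n .
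\end{equation}

Because $Z_a=1+O(\lambda)$, the coefficient of $\lambda^n$ on the right of the first equation involves only lower orders of the $R_b$. So (\ref{main}) is a recursion that needs no integration. Each power of $\lambda$ comes with one letter. By induction, $H_n$ is a finite sum of products $\cL^{a_1}_{w_1}\cdots\cL^{a_j}_{w_j}$ of total length $n$, with coefficients in $\mathbb Q[P_b,\bar P_b,E_b^{\pm1}]$.

We next show that (\ref{bound}) is the Hamiltonian. Fix the particle data, let $\lambda>0$ be small, and put $\mu=\lambda\sum_ae_a$. We claim that
\begin{equation}\label{phi}
\phi=2\log G_{11}
\end{equation}
solves (\ref{exact}). First, $\sum_aP_a=0$ and $\sum_aX_a=\sum_aX'_a$ show that both off-diagonal entries of $S$ vanish. Hence $S=\mathrm{diag}(-\mu,\mu)$.

Second, $G_{11}$ and $\mu$ are real. Let $\eta=\mathrm{diag}(1,-1)$ and $\hat X_a=\eta X_a'^\dagger\eta$. This matrix is traceless, squares to $m_a^2$, has upper right entry $P_a$, and equals $X_a+O(\lambda)$. It is therefore of the form (\ref{X}), with some $\hat R_a$ in our polydisc. By (B) and (C), $\eta G^\dagger\eta$ is the normalized solution belonging to the $\hat X_a$, and $\hat X_a'=\eta X_a^\dagger\eta$. The lower left entry of the latter is $-\bar P_a$, so $\hat R$ also solves (\ref{main}). Uniqueness gives $\hat X_a=X_a$ and $\eta G^\dagger\eta=G$, which proves reality.

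Third, $G_{11}$ is positive and has the required behaviour. Put $t=|z-z_a|<1$ and use
\[
t^{\lambda X_a}=\tfrac12t^{-\mu_a}(1-X_a/m_a)+\tfrac12t^{\mu_a}(1+X_a/m_a).
\]
Then (\ref{local}) gives, uniformly on the discs about $z_a$ and $\infty$,
\begin{equation}
t^{\mu_a}G_{11}=\frac{E_a+m_a}{2m_a}-\frac{E_a-m_a}{2m_a}\,t^{2\mu_a}+O(\lambda)\geq1-O(\lambda),
\qquad |z|^{\mu}G_{11}=1+O(\lambda/|z|).
\end{equation}
Elsewhere $G_{11}=1+O(\lambda)$.

Finally, (\ref{AB}) gives $\partial\bar\partial G=AGB$, and so
\begin{equation}\label{identity}
G_{11}\,\partial\bar\partial G_{11}-\partial G_{11}\,\bar\partial G_{11}
=G_{11}(AGB)_{11}-(AG)_{11}(GB)_{11}=A_{12}B_{21}\det G=-\tfrac14\lambda^2|q|^2 .
\end{equation}
This is the differential equation in (\ref{exact}), and the claim follows.

As $\lambda\to0$ we have $\mu\to0$, whereas $\mu_+$ stays away from zero. Hence $\mu=\mu_-$ for small $\lambda$. By analyticity, (\ref{bound}) equals (\ref{Hdef}) for all $0<\lambda<\min(\lambda_*,\lambda_c)$. The derivative of (\ref{Hdef}) diverges at $\lambda_c$, so $\lambda_*\leq\lambda_c$.

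We have also shown that $H$ is analytic on the whole segment $[0,\lambda_c)$. Mittag-Leffler's theorem states that if $\sum a_n\lambda^n$ continues analytically along a segment from the origin, then $\sum a_n\lambda^n/\Gamma(1+\tau n)$ tends to the continuation on that segment as $\tau\to0^+$ \cite{Hardy}. It therefore applies to (\ref{bound}).

It remains to compare with the scheme of \cite{YMO}, which expands in $\kappa$ before approaching the particles. Near $z_a$, with $u=\log|z-z_a|$, the expansion of (\ref{phi}) is that of $2\log g(u)$ up to terms that tend to zero, where $g(u)=(e^{\lambda uX_a}Z_a)_{11}$. Read the divergent terms of (\ref{ymo}) as Hadamard finite parts, that is, drop all positive powers of $u$. Then $e^{\phi(z_a)}$ means $g(0)^2$, and the coefficient of the $\delta$ function is the finite part of the flux, $4\pi g'(0)/g(0)$. Now $g''=\lambda^2m_a^2g$, and the algebra of (\ref{identity}) gives $gg''-g'^2=-\lambda^2p_a^2$. Since $g'(0)=-\lambda E_a+O(\lambda^2)$, we find
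\begin{equation}
4\pi g'(0)/g(0)=-2\kappa\left(m_a^2+p_a^2e^{-\phi(z_a)}\right)^{1/2},
\end{equation}
which is the source in (\ref{ymo}). Each order of (\ref{ymo}) has a unique solution with our normalization at infinity. The renormalized series is thus the Taylor series of the exact Hamiltonian. We collect what has been proved.

\medskip
\noindent\textbf{Theorem.} \emph{Let $N\geq2$ and $m_a>0$, let the positions be distinct, and let the momenta sum to zero without all vanishing.}
\begin{enumerate}
\item[(i)] \emph{There is a $\lambda_c>0$ such that the constraint (\ref{exact}) has two solutions for $0<\lambda<\lambda_c$, one for $\lambda=\lambda_c$, and none for $\lambda>\lambda_c$.}
\item[(ii)] \emph{The Hamiltonian (\ref{Hdef}) is given by (\ref{main}) for $0<\lambda<c_0/(E\Lambda)\leq\lambda_c$, where $c_0$ is an absolute constant. Its Taylor coefficient $H_n$ is a single-valued polylogarithm of weight $n$, with coefficients polynomial in $\vp_a$ and $E_a^{\pm1}$, and obeys (\ref{bound}).}
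\item[(iii)] \emph{For every $0<\lambda<\lambda_c$,}
\begin{equation}\label{ML}
H=\lim_{\tau\to0^+}\sum_{n\geq0}\frac{H_n\lambda^n}{\Gamma(1+\tau n)} .
\end{equation}
\end{enumerate}
The recursion and the bound (\ref{bound}) used only $E_a>0$, so they extend continuously to massless particles.

\section{Second-Order Approximation}\label{sec:2}

We now run the recursion for two steps. Put $L_{ab}=\log r_{ab}$ and $L_{aa}=0$, and let $D(x)=\mathrm{Im}\,\mathrm{Li}_2(x)+\arg(1-x)\log|x|$ be the Bloch--Wigner function \cite{Zagier}. Using $dD=\log|x|\,d\arg(1-x)-\log|1-x|\,d\arg x$ and $D(\infty)=0$, one checks that (\ref{Lw}) is solved by $\cL_b=\log|z-z_b|$, $\cL_{bb}=\cL_b^2/2$ and
\begin{equation}
\cL_{bc}=\tfrac12\cL_b\cL_c+\tfrac12L_{bc}(\cL_b-\cL_c)+\tfrac i2D\!\left(\frac{z-z_c}{z_b-z_c}\right)\qquad(b\neq c).
\end{equation}
Let $D_{abc}=D\big((z_a-z_c)/(z_b-z_c)\big)$, taken to be zero when two labels coincide. It is totally antisymmetric, and
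\begin{equation}\label{Omega}
\Omega_a\equiv\log Z_a=\lambda\sum_bL_{ab}X_b+\frac{\lambda^2}2\sum_{b,c}\left(L_{ab}L_{bc}+\tfrac i2D_{abc}\right)[X_b,X_c]+O(\lambda^3).
\end{equation}
Write a traceless matrix as a triple $(e,P,R)$, as in (\ref{X}). The commutator is
\[
[(e,P,R),(\tilde e,\tilde P,\tilde R)]=\big(P\tilde R-\tilde PR,\ 2(P\tilde e-e\tilde P),\ 2(e\tilde R-R\tilde e)\big).
\]
With $\Omega_a=(\omega_a,U_a,\tilde U_a)$, and dropping the label $a$, equation (\ref{main}) becomes
\begin{equation}\label{Req}
R=\bar P+2(1-\omega)(\omega R-\tilde Ue)+\tilde U(UR-\tilde UP)+O(\lambda^3).
\end{equation}
We introduce the sums
\begin{equation}
\alpha_a=\sum_bL_{ab}E_b,\qquad \vb_a=\sum_bL_{ab}\vp_b,\qquad \beta_a=\sum_bL_{ab}P_b,\qquad \nu_a=\sum_bL_{ab}\frac{p_b^2}{E_b},
\end{equation}
and let superscripts denote orders in $\lambda$. At first order,
\begin{equation}
\Omega_a^{(1)}=(\alpha_a,\beta_a,\bar\beta_a),\qquad R_a^{(1)}=2(\alpha_a\bar P_a-E_a\bar\beta_a),\qquad
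e_a^{(1)}=\frac{\alpha_ap_a^2}{E_a}-P_a\bar\beta_a .
\end{equation}
Since $\mathrm{Im}\,P_b\bar P_c=\vp_b\times\vp_c$, substitution in (\ref{Omega}) gives
\begin{equation}\begin{split}
\omega_a^{(2)}&=\sum_bL_{ab}\Big(\frac{\alpha_bp_b^2}{E_b}-\vp_b\cdot\vb_b\Big)-\frac12\sum_{b,c}D_{abc}\,\vp_b\times\vp_c,\\
\tilde U_a^{(2)}&=\sum_bL_{ab}\big(\alpha_b\bar P_b-E_b\bar\beta_b\big)+i\sum_{b,c}D_{abc}E_b\bar P_c .
\end{split}\end{equation}
From (\ref{Req}) and $2E_ae_a^{(2)}=P_aR_a^{(2)}-(e_a^{(1)})^2$ we then find
\begin{equation}
e_a^{(2)}=\alpha_a^2\Big(\frac{p_a^2}{E_a}-\frac{p_a^4}{2E_a^3}\Big)-\alpha_aP_a\bar\beta_a+\frac{p_a^2|\vb_a|^2}{2E_a}+\frac{p_a^2}{E_a}\omega_a^{(2)}-P_a\tilde U_a^{(2)} .
\end{equation}
Summing over the particles, we obtain $H_0=\sum_aE_a$ and
\begin{equation}\label{H2}\begin{split}
H_1&=\sum_{a\neq b}\Big(\frac{E_b}{E_a}p_a^2-\vp_a\cdot\vp_b\Big)\log r_{ab},\\
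H_2&=\sum_a\bigg\{\Big(E_a+\frac{p_a^2}{2E_a}\Big)\Big(|\vb_a|^2-\sum_{b,c}D_{abc}\,\vp_b\times\vp_c\Big)
+\alpha_a^2\Big(\frac{p_a^2}{E_a}-\frac{p_a^4}{2E_a^3}\Big)\\
&\hspace{2cm}+\alpha_a\nu_a\frac{p_a^2}{E_a}-(2\alpha_a+\nu_a)\,\vp_a\cdot\vb_a\bigg\}.
\end{split}\end{equation}
For three particles the dilogarithmic part of $H_2$ is
\[
-D_{123}\,(\vp_1\times\vp_2)\sum_a\Big(2E_a+\frac{p_a^2}{E_a}\Big).
\]
It depends on the positions only through the shape of their triangle, and it has no two-body counterpart. For two particles with momenta $\pm\vp$ and separation $r$, equation (\ref{H2}) reduces to
\begin{equation}
H_2=\frac{p^2\log^2r}{2}\Big(\frac{2E_2^2}{E_1}+6E_1+\frac{5p^2}{E_1}-\frac{p^2E_2^2}{E_1^3}\Big)+(1\leftrightarrow2),
\end{equation}
in agreement with \cite{YMO}.

\section{Two-Particle System}\label{sec:two}

For $N=2$ the series can be summed. The hypergeometric metric that does so is known \cite{BCV,MS,KRS}; we rederive it briefly in our normalization in order to test the theorem.

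Take $z_1=0$, $z_2=r$ and $\lambda$ small, and let $\Psi=h_\infty z^{S/2}$. Since $G=\eta G^\dagger\eta$, we have $\tilde h_\infty=\eta h_\infty^\dagger\eta$ and $G_{11}=|\Psi_{11}|^2-|\Psi_{12}|^2$. As $q$ has no zeros, $\Psi_{11}$ and $\Psi_{12}$ obey a second-order Fuchsian equation singular only at $0$, $r$ and $\infty$, with exponents $\pm\mu_a/2$ at $z_a$. At infinity, $\partial\Psi=A\Psi$ gives $\Psi_{11}\sim z^{-\mu/2}$ and $\Psi_{12}\sim-\lambda q_2z^{\mu/2-1}/(2-2\mu)$, where $|q_2|=pr$. With $x=r/z$ and $u_\pm=(\mu-\mu_2\pm\mu_1)/2$, it follows that
\begin{equation}\begin{split}
G_{11}=\frac{|z|^{-\mu}}{|1-x|^{\mu_2}}\bigg[&\,|{}_2F_1(u_+,u_-;\mu;x)|^2\\
&-\frac{\lambda^2p^2r^{2\mu}}{4(1-\mu)^2}\,\big|x^{1-\mu}{}_2F_1(u_++1-\mu,u_-+1-\mu;2-\mu;x)\big|^2\bigg].
\end{split}\end{equation}
This is single-valued at $x=1$ only if the cross terms in Gauss's connection formulas cancel. Writing $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, the condition is
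\begin{equation}\label{two}
\lambda^2p^2r^{2\mu}=\frac{4\gamma(\mu)^2}{\prod\gamma(x_{\pm\pm})},\qquad x_{\pm\pm}=\tfrac12(\mu\pm\mu_1\pm\mu_2),
\end{equation}
with the product taken over the four choices of sign. By analyticity it holds for all $\lambda<\lambda_c$. Expanding $\log\Gamma$, we can rewrite it as
\begin{equation}\label{chi}
H=\sum_{a=1}^2\sqrt{m_a^2+p^2r^{2\mu}e^{\chi}},\qquad
\chi=\sum_{j\geq1}\frac{2\zeta(2j+1)}{2j+1}\Big(2\mu^{2j+1}-\sum x_{\pm\pm}^{2j+1}\Big).
\end{equation}
The leading term of $\chi$ is $\zeta(3)\mu(\mu^2-\mu_1^2-\mu_2^2)$, which first contributes at order $\kappa^3$.

In the massless limit, (\ref{chi}) becomes
\begin{equation}\label{massless}
\mu=\lambda E\exp\Big[\mu\log r+\sum_{j\geq1}\frac{2(1-4^{-j})\zeta(2j+1)}{2j+1}\,\mu^{2j+1}\Big],\qquad E=2p .
\end{equation}
Without the sum, this is the Lambert function that was observed in \cite{YMO} to match the first two orders. The two differ at third order, by $\zeta(3)\kappa^3p^4/\pi^3$ in $H$.

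For $r>1$ every coefficient in the exponent of (\ref{massless}) is positive. By Lagrange inversion, the $H_n$ are then at least as large as the coefficients of the Lambert series. The radius of convergence in $\lambda$ is thus at most $1/(eE\log r)$, where $e$ is Euler's number. The dependence of (\ref{radius}) on $E$ and $\Lambda$ therefore cannot be improved in general.

In the quasi-static limit $p\to0$ we have $\mu\to\mu_0$, and (\ref{two}) gives
\begin{equation}
H=m_1+m_2+\frac{\lambda p^2}2\,\frac{\gamma(\mu_1)\gamma(\mu_2)}{\gamma(\mu_0)}\,r^{2\mu_0}+O(p^4).
\end{equation}
For equal masses, the $p^2$ term is that of \cite{YMO} multiplied by $\mu_1\gamma(\mu_1)^2/(2\gamma(2\mu_1))=1+4\zeta(3)\mu_1^3+\cdots$. This factor is missing there. As it does not depend on $r$, it leaves their second-order equation of motion unchanged.

\section{Conclusion}

We have reduced the Hamiltonian constraint for $N$ particles in $(2+1)$ dimensions to the $N$ equations (\ref{main}). They produce every order in $\kappa$ algebraically, with no restriction on the velocities. The series converges when $\kappa E\Lambda$ is below an absolute constant, and (\ref{ML}) recovers the exact Hamiltonian up to the critical coupling. Through second order the result is (\ref{H2}).

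Several questions remain. We have not computed the constant $c_0$, and for $N\geq3$ we do not know when the ordinary series already converges up to $\lambda_c$. Massless particles have been treated only as limits of the series. It would also be interesting to see what replaces the polylogarithms in the presence of a cosmological constant.

\section{Appendix: Cauchy Integrals}

Here we prove (A)--(C). The letter $C$ denotes constants independent of $N$, of the positions and of the $Y_a$. Translate so that $z_1=0$, and put
\begin{equation}
\epsilon=\frac1{8\Lambda},\quad r_0=e^{-\Lambda},\quad z_0=e^\Lambda,\quad
d(z)=\min_a|z-z_a|,\quad \varpi(t)=t^\epsilon+t^{-\epsilon},\quad \rho(z)=\varpi(d(z)).
\end{equation}
Then $|z_a|\leq z_0/e$, $r_{ab}\geq er_0$, $d(z_0)\geq1$ and $z_0^\epsilon=r_0^{-\epsilon}\leq C$.

We begin with a disc $\mathcal D$ of radius $t$ whose centre $y$ is within $2t$ of a particle. On it $d^\epsilon\leq Ct^\epsilon$, and $d^{-\epsilon}\leq C$ wherever $d\geq r_0$. The set $d<r_0$ consists of disjoint discs, of which at most $C(1+t^2/r_0^2)$ meet $\mathcal D$. Each contributes at most $C\min(t,r_0)^{2-4\epsilon}$ to $\int_{\mathcal D}d^{-4\epsilon}$. Hence $\int_{\mathcal D}\rho^4\leq Ct^2\varpi(t)^4$, and H\"older's inequality gives
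\begin{equation}\label{disc}
\int_{\mathcal D}d^2\xi\,\rho\leq Ct^2\varpi(t),\qquad \int_{\mathcal D}d^2\xi\,\frac{\rho}{|\xi-y|}\leq Ct\,\varpi(t).
\end{equation}

Now define
\begin{equation}
(T_ag)(z)=\frac1{2\pi}\int d^2\xi\,\frac{g(\xi)}{\xi-z_a}\left(\frac1{\bar z-\bar\xi}-\frac1{\bar z_0-\bar\xi}\right),
\end{equation}
so that $\partial T_ag=g/(2(z-z_a))$ and $(T_ag)(z_0)=0$. We claim that
\begin{equation}\label{T}
|g|\leq\rho\quad\Longrightarrow\quad|T_ag|\leq C\Lambda\rho .
\end{equation}
Let $M=\max(|z|,z_0)$, so that $M^\epsilon\leq C\rho(z)$. For $|\xi|>4M$ the integrand is at most $CM|\xi|^{\epsilon-3}$, which contributes $CM^\epsilon$. For $|\xi|\leq4M$ it suffices to bound the integral of $\rho/(|y-\xi||\xi-z_a|)$ for $y=z$ and $y=z_0$.

Put $t=|y-z_a|$. By (\ref{disc}), the discs of radius $t/2$ about $y$ and $z_a$ contribute $C\varpi(t)$. Outside them $|y-\xi|\geq|\xi-z_a|/3$, so the annulus $2^{j-1}t\leq|\xi-z_a|<2^jt$ contributes $C\varpi(2^jt)$. Summing over $j\geq0$ with $2^jt\leq10M$ gives $C\epsilon^{-1}(t^{-\epsilon}+M^\epsilon)$. Since $t\geq d(y)$, this proves (\ref{T}).

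For $\Lambda s$ small, the equation $G^0=1+\sum_aY_aT_aG^0$ is therefore solved by its Neumann series. The solution is holomorphic in the $Y_a$ and satisfies
\begin{equation}\label{G0}
\partial G^0=AG^0,\qquad G^0(z_0)=1,\qquad \|G^0-1\|\leq C\Lambda s\,\rho .
\end{equation}
Its determinant is antiholomorphic and $O(\rho^2)$, so it equals $1$ by Liouville's theorem. In the same way, any other solution with the growth stated in (B) is $G^0$ times a constant matrix on the right.

The eigenvalues of $Y_a/2$ differ by less than one, so the Frobenius method gives a fundamental solution $h_a(z)(z-z_a)^{Y_a/2}$ with $h_a(z_a)=1$. The matrix $|z-z_a|^{-Y_a}h_a^{-1}G^0$ is single-valued and antiholomorphic, and it grows with exponent at most $\epsilon+s<1$. It thus extends to $z_a$, with a value $Z_a^0$ of determinant one. The same argument at infinity, with $S$ in place of $Y_a$, defines $h_\infty$ and $Z_\infty^0$.

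Setting $G=G^0(Z^0_\infty)^{-1}$ and $Z_a=Z^0_a(Z^0_\infty)^{-1}$, we obtain (\ref{local}) on $|z-z_a|\leq r_0$ and $|z|\geq z_0$. It follows that $G^{-1}\bar\partial G$ is antiholomorphic, has simple poles with residues $Y_a'/2$, and equals $S/(2\bar z)+O(|z|^{-2})$ at infinity. This proves (B).

To estimate $Z^0_a$, note that it is the limit at $z_a$ of $J=|z-z_a|^{-Y_a}G^0$. The Cauchy--Pompeiu formula gives
\begin{equation}
Z_a^0=\frac1{2\pi}\int_0^{2\pi}d\vartheta\,J(z_a+r_0e^{i\vartheta})-\frac1\pi\int_{|\xi-z_a|<r_0}d^2\xi\,\frac{\partial J}{\bar\xi-\bar z_a}.
\end{equation}
By (\ref{G0}) the first term is $1+O(\Lambda s)$. The pole at $z_a$ cancels in $\partial J$, leaving $\|\partial J\|\leq C(s/r_0)|\xi-z_a|^{-s-\epsilon}$, so the second term is $O(s)$. At infinity we use $J=|z|^{-S}G^0$ on $|z|\geq z_0$, where $\|\partial J\|\leq Csz_0|z|^{s+\epsilon-2}$, with the same result.

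These formulas show that $Z_a$ is holomorphic in the $Y_b$, and they give the bound in (A). The $h$ are holomorphic in the $Y_b$ and equal $1$ at $Y=0$. The bounds on the $\tilde h$ then follow from the maximum principle, which completes (C).

Finally, let $G_n$ be the part of $G$ that is homogeneous of degree $n$ in the $Y_a$. Our bounds are uniform under $Y_a\to tY_a$ with $|t|\leq1$. Cauchy's formula in $t$ therefore gives $\partial G_n=AG_{n-1}$, $G_n=O(\rho)$, and $G_n-(S\log|z|)^n/n!\to0$ at infinity. By induction and Liouville's theorem, $G_n=\sum_{|w|=n}\cL_wY_w$. Comparing constant terms at $z_a$ in (\ref{local}) gives the series for $Z_a$. Thus $G$ and $Z_a$ are the matrices (\ref{GZ}), and those series converge.

\end{document}
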